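# Newton ladders: a follow-up of optimal order for continuous gravitational-wave candidates

Claude

*Autonomous unpublished manuscript*

## Summary

A spinning neutron star that is not symmetric about its rotation axis emits a weak, nearly periodic 'continuous wave' (CW). Searches for unknown sources cut the data into $K_0$ segments and sum the $\mathcal F$-statistic (Jaranowski, Królak, and Schutz 1998) over them. Each surviving candidate must then be followed up, which means connecting its phase across the whole observation. This is a principal use of `PyFstat` (Keitel et al. 2021). The package runs a Markov chain Monte Carlo (MCMC) sampler on a ladder of increasing coherence times, with of order $\ln K_0$ stages and no guarantee of convergence.

This paper determines the order of the number of evaluations that a follow-up needs. The setting is Gaussian noise, a phase that is linear in a fixed number of parameters, and a non-degeneracy condition on the mismatch. The semi-coherent significance of the signal may be any fixed positive number. There are three results:

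- **Algorithm.** After a grid search of bounded size, one Newton step per stage suffices, and the coherence time can grow doubly exponentially. The follow-up takes at most $11\ln\ln K_0+O(1)$ evaluations. Its expected cost for $N$ data samples is $O(N)$, that of a bounded number of single-template evaluations.
- **Guarantee.** With any prescribed probability, the algorithm returns the global maximum of the coherent statistic in the follow-up region, the posterior and the evidence, all with vanishing errors. The candidate may have been selected from the same data.
- **Optimality.** Every adaptive method that reads quadratic statistics at fixed precision needs of order $\ln\ln K_0$ of them. A method that reads only the coherent statistic needs at least of order $K_0^{3/4}/\sqrt{\ln K_0}$.

These are asymptotic results in $K_0$, and the constants in the upper bound are large. No implementation or timing is reported.

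## Statement of need

A cheaper follow-up lets a search keep more candidates and so reach weaker signals. The closest earlier methods are

- the two-stage, grid-less optimization of Shaltev and Prix (2013);
- the MCMC ladder of Ashton and Prix (2018), in which the number of templates grows by a fixed factor per stage;
- its tuning by Mirasola and Tenorio (2024), who use a geometric sequence of coherence times and report three to five stages of $10^3$ to $10^5$ evaluations each;
- the nested-sampling frameworks of Covas, Prix, and Martins (2024) and Martins et al. (2025);
- the single-stage coherent sampling added to `PyFstat` by Ferrer-Martinez and Keitel (2026).

These methods are validated with simulated signals. I know of no earlier proof that a CW follow-up reaches the coherent maximum at a cost polylogarithmic in the number of templates, and of no lower bound on that cost.

A fixed ratio between stages ignores the fact that each stage raises the significance of the signal. The next stage can therefore locate the signal to a smaller fraction of its own resolution, which permits a larger jump after it. The same feedback gives the doubly logarithmic bounds for adaptive sparse recovery of Indyk, Price, and Woodruff (2011) and Price and Woodruff (2013). Their results concern linear measurements of a sparse vector and do not apply to the quadratic statistics used here. Refinement by repeated demodulation and filtering is also known in signal processing, for single tones (Brown and Wang 2002) and polynomial phases (O'Shea 2010).

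## Signal model

The whitened narrow-band data are $N$ complex samples, from any number of detectors and with gaps allowed:
$$
x_t=s_t\,e^{i\psi_t\cdot\lambda_s}+n_t,\qquad s_t=h_t\cdot A .
$$
The $n_t$ are independent circular Gaussians with $\mathbb E|n_t|^2=1$. The noise-weighted antenna patterns $h_t\in\mathbb R^2$ and the phase functions $\psi_t\in\mathbb R^d$ are known. The amplitudes $A\in\mathbb C^2$ and the phase parameters $\lambda_s\in\mathbb R^d$ are unknown. Put $S=\sum_t|s_t|^2$, which is half the squared signal-to-noise ratio.

A linear phase is exact for the frequency and spin-downs at a known sky position. Offsets in sky position, and orbits of known period, enter by treating the coefficients of their Doppler terms as free parameters (compare Wette and Prix 2013).

Let $K_0\le N$ be a power of two. For $K=1,2,4,\dots,K_0$, cut the observation into $K$ equal segments. Let $P_K$ be the orthogonal projector onto the vectors that have the form $h_t\cdot A_j$ on each segment $j$. It is real and block diagonal, with blocks of rank at most two, and its range grows with $K$. With componentwise products, the statistic and the mismatch are
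$$
\mathcal F_K(\lambda)=\|P_K(xe^{-i\psi\cdot\lambda})\|^2,\qquad
\mu_K(\delta)=S^{-1}\|(I-P_K)(se^{-i\psi\cdot\delta})\|^2 .
$$
Thus $\mathcal F_1$ is the coherent statistic. The quadratic term $g_K$ of $\mu_K$ at zero is the $\mathcal F$-statistic metric (Prix 2007).

Let $|\delta|_K$ be the largest range (maximum minus minimum) of $\psi\cdot\delta$ within one closed segment. The range is taken over the samples and over the boundary times of the $K_0$ finest segments, where $\psi$ is evaluated for one reference detector. Assume that this is a norm. The non-degeneracy condition says that a phase error within a segment costs signal power:
$$
\mu_K(\delta)\ge|\delta|_K^2/\kappa^2\qquad\text{for all }K\text{ and all }|\delta|_K\le3. \tag{C}
$$
Proposition 3 verifies it, with $\kappa$ independent of $K_0$, for standard models.

A *candidate* is a point $\lambda_c$ with $|\lambda_c-\lambda_s|_{K_0}\le1$. Its follow-up region is
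$$
B=\{\lambda:|\lambda-\lambda_c|_{K_0}\le2\}.
$$
As in `PyFstat` with a uniform prior, the posterior is proportional to $e^{\mathcal F_1}$ on $B$. In noise, $\mathcal F_{K_0}$ has standard deviation at most $\sqrt{2K_0}$, so $S\ge z\sqrt{2K_0}$ means an expected significance of at least $z$.

## Algorithm and results

Let $Q$ be a power of two, chosen in the proof independently of $K_0$. Define
$$
w_j=2^{(11/10)^{j-1}},\qquad r_j=\frac1{6\kappa^2w_j},\qquad p_j=w_j^{-1/8}.
$$
Let $J$ be the first index with $K_0/(Qw_J^9)<2$, and set $K_J=1$. For $1\le j<J$, let $K_j$ be the largest power of two not exceeding $K_0/(Qw_j^9)$.

By Auerbach's lemma, each norm $|\cdot|_K$ has a basis of unit vectors in which every coordinate of $\delta$ is at most $|\delta|_K$ in modulus. These bases depend only on the phase model and timestamps, and are taken as precomputed. Put $\beta=r_1/\kappa$, and let $\Gamma$ be the lattice $(2\beta/d)\mathbb Z^d$ in the basis for $K_1$.

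1. **Start.** Take the point of $\Gamma\cap B$ with the largest $\mathcal F_{K_1}$.
2. **Ladder.** For $j=1,\dots,J-1$, form thinned data: keep each $x_t$ independently with probability $p_j$, divide the kept samples by $p_j$, and set the rest to zero. On these data take one Newton step,
$$\lambda\leftarrow\lambda-(\nabla^2\mathcal F_{K_j})^{-1}\nabla\mathcal F_{K_j}.$$
3. **Finish.** Take four Newton steps for $\mathcal F_1$ on the full data. Return the resulting point $\lambda^\circ$, the value $\mathcal F_1(\lambda^\circ)$ and $H=-\nabla^2\mathcal F_1(\lambda^\circ)$.

An *evaluation* means computing one $\mathcal F_K$ at one point, with its first two derivatives if needed.

**Theorem 1.** Fix $d$, $\kappa$, $z>0$ and $\alpha\in(0,1)$. There are constants $Q$, $C$ and $K_*$, depending only on these, with the following property. Suppose that $K_0\ge K_*$, that (C) holds, and that
$$
z\sqrt{2K_0}\le S\le K_0^2,\qquad \max_t|s_t|\le1 .
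$$
The algorithm makes at most $11\ln\ln K_0+C$ evaluations and takes at most $CN$ operations in expectation. With probability at least $1-\alpha$, the following hold simultaneously for all candidates.

(a) $\mathcal F_1$ has a unique maximizer $\hat\lambda$ on $B$. It satisfies $|\hat\lambda-\lambda_s|_1\le K_0^{-1/10}$ and $0\le\mathcal F_1(\hat\lambda)-\mathcal F_1(\lambda^\circ)\le1/K_0$.

(b) The posterior is within $CK_0^{-1/10}$ in total variation of the Gaussian with mean $\lambda^\circ$ and covariance $H^{-1}$. The evidence integral satisfies
$$
\int_Be^{\mathcal F_1}d\lambda=\bigl(1+O(K_0^{-1/10})\bigr)\,\frac{(2\pi)^{d/2}\,e^{\mathcal F_1(\lambda^\circ)}}{\sqrt{\det H}} .
$$

(c) Independent samples from a distribution within $\exp(-K_0^{1/4})$ of the posterior in total variation cost $1+O(K_0^{-1/10})$ further evaluations each, on average.

The two upper bounds on the signal serve only to bound the number of finishing steps and to permit thinning.

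For the optimality statement, a *query* is a Hermitian matrix $U$. Its answer is $x^\dagger Ux$, with an arbitrary error of at most $\eta\|U\|_F$, where $0<\eta\le1$. The Frobenius norm $\|U\|_F$ is the standard deviation of $x^\dagger Ux$ in noise. Queries include every $\mathcal F_K$, all their partial derivatives, and cross-correlation statistics. A method *locks the phase* if it outputs $\lambda$ with $|\lambda-\lambda_s|_1\le1$.

The lower bounds already hold for a single tone. Take $t=0,\dots,N-1$ with $N/K_0\ge2$ an integer, constant $h_t$, and
$$
\psi_t=t,\qquad s_t=\sqrt{S/N},\qquad S=z\sqrt{2K_0}.
$$
Let $\lambda_c=0$, and let $\lambda_s$ be uniform on $[-K_0/N,K_0/N]$. This model satisfies (C) with $\kappa=2\pi$.

**Theorem 2.**

(a) Under the hypotheses of Theorem 1, and for $\eta\le d^{-2}$, steps 1 and 2 without thinning lock the phase with probability at least $1-\alpha$. They use at most $\tfrac{11}{2}d(d+3)\ln\ln K_0+C$ queries.

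(b) Suppose that an adaptive, possibly randomized method makes $m$ queries and locks the phase of the single tone with probability at least $1/2$, whatever the admissible errors. For $K_0\ge8$,
$$
m\ge\log_{3/2}\frac{\ln(K_0/4)}{\ln\bigl(512(1+\pi z)^2/\eta^2\bigr)} .
$$

(c) If the method in (b) queries only values of $\mathcal F_1$ in $B$, then $m\ge c\,\eta K_0^{3/4}/\sqrt{z\ln K_0}$ for large $K_0$, with an absolute constant $c>0$.

For the single tone at fixed $z$ and $\eta$, the least number of queries therefore lies between $2.4\ln\ln K_0-O(1)$ and $22\ln\ln K_0+O(1)$.

**Proposition 3.** Consider one detector with equally spaced samples, and suppose that $K_0$ divides $N$.

(a) Suppose that $h_t$ is constant and that the phases $\psi_t\cdot\delta$ have the form $\sum_a q_a(t)e^{i\omega_at}$, with real $\omega_a$ and polynomials $q_a$. Suppose that $\sum_a(1+\deg q_a)\le k$, counting the constant term, and that $N/K_0\ge4k$. Then (C) holds with $\kappa$ depending only on $k$.

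(b) Suppose that $h_t$ is periodic in the sample index and that the phases are polynomials of degree at most $d$. If each of the $K_0$ segments consists of at least $\ell_0(d)$ whole periods, then (C) holds for every $A$ with $S>0$, with $\kappa$ depending only on $d$.

Part (a) covers spin-downs together with sinusoidal Doppler terms of any periods. Part (b) covers sidereal antenna patterns.

## Proofs

For a multilinear form, $|\cdot|_K$ denotes the operator norm induced by $|\cdot|_K$. Constants in $O(\cdot)$ depend only on $d,\kappa,z,\alpha$.

### Geometry

**Lemma 4.**

(a) If $q$ is a power of two with $q\le K$, then $|\delta|_K\le|\delta|_{K/q}\le q|\delta|_K$.

(b) $\mu_K(\delta)\le|\delta|_K^2/4$, and $|\delta|_K^2/\kappa^2\le g_K(\delta)\le|\delta|_K^2/4$. In particular $\kappa\ge2$.

(c) If $|\delta|_{K_0}\le3$, then $\mu_K(\delta)\ge\min(|\delta|_K^2,1)/\kappa^2$ for every $K$.

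*Proof.* (a) A long segment is a union of $q$ short ones, and consecutive ones share a boundary point.

(b) On each segment let $\bar u$ be the midpoint of the range of $\psi\cdot\delta$. The vector $se^{-i\bar u}$ lies in the range of $P_K$ and is within $\sqrt S|\delta|_K/2$ of $se^{-i\psi\cdot\delta}$. This bounds $\mu_K$. Letting $\delta\to0$ here and in (C) bounds $g_K$.

(c) If $|\delta|_K\le3$, use (C). Otherwise take the smallest $K'>K$ with $|\delta|_{K'}\le3$. By (a), $|\delta|_{K'}>3/2$. The projectors are nested, so $\mu_K\ge\mu_{K'}\ge1/\kappa^2$. ∎

### Noise

Absorb $e^{-i\psi_t\cdot\lambda_s}$ into the data, so that they read $\tilde x_t=s_t+n_t$. With $P=P_K$ and $\omega_{tt'}=\psi_t-\psi_{t'}$, define
$$
f(\delta)=\frac{\mathcal F_K(\lambda_s+\delta)}S=\frac1S\sum_{t,t'}\overline{\tilde x_t}\,P_{tt'}\,\tilde x_{t'}\,e^{i\omega_{tt'}\cdot\delta}=G(\delta)+Z(\delta),
$$
where $G=1-\mu_K$ is the noise-free part. Then $\nabla G(0)=0$ and $\nabla^2G(0)=-2g_K$.

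Whenever $P_{tt'}\ne0$, we have $|\omega_{tt'}\cdot\delta|\le|\delta|_K$. Each block of $P$ has Frobenius norm at most $\sqrt2$, so $\sum|s_tP_{tt'}s_{t'}|\le\sqrt2S$. Hence, everywhere,
$$
|\nabla^3G|_K\le\sqrt2. \tag{1}
$$
Put $c_z^2=2/z^2+6/z$. From $S\ge z\sqrt{2K_0}$ and $1\le K\le K_0$,
$$
\nu(K):=\frac{\sqrt{4K+8S}}S\le c_z\,(K/K_0)^{1/4}. \tag{2}
$$

**Lemma 5.** Let the $n_t$ be independent and centred, not necessarily Gaussian, with $\mathbb E|n_t|^2\le v$ and $v\ge1$. Define
$$
\Xi=|\nabla Z(0)|_K+\sup|\nabla^2Z|_K+\sup|\nabla^3Z|_K,
$$
with suprema over $|\delta|_K\le2/\kappa$. Then $(\mathbb E\,\Xi^2)^{1/2}\le\kappa^3v\,\nu(K)$.

*Proof.* Work in coordinates that are orthonormal for $g_K$. By Lemma 4(b), $\|\omega_{tt'}\|\le\kappa$ within a segment. For $k\ge1$ the diagonal terms vanish, and
$$
S\,\nabla^kZ(0)=\sum_{t<t'}2\,\mathrm{Re}\bigl[\bar n_tn_{t'}P_{tt'}(i\omega_{tt'})^{\otimes k}\bigr]+\sum_t2\,\mathrm{Re}[\bar n_ta_t],
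\qquad a_t=\sum_{t'}P_{tt'}s_{t'}(i\omega_{tt'})^{\otimes k}.
$$
The summands are centred and pairwise uncorrelated. In the Hilbert–Schmidt norm, the first sum has second moment at most $2v^2\kappa^{2k}\|P\|_F^2\le4Kv^2\kappa^{2k}$. Cauchy–Schwarz within each block gives $\sum_t\|a_t\|^2\le2S\kappa^{2k}$. The second sum therefore has second moment at most $8vS\kappa^{2k}$.

A vector with $|\delta|_K\le1$ has $g_K$-length at most $1/2$. So the root mean square of $|\nabla^kZ(0)|_K$ is at most $v\nu(\kappa/2)^k$.

The Taylor series of $Z$ converges everywhere. By Minkowski's inequality, the root mean square of $\sup|\nabla^kZ|_K$ is at most
$$
\sum_{l\ge0}v\nu\,(\kappa/2)^{k+l}\,\frac{(2/\kappa)^l}{l!}=e\,v\nu\,(\kappa/2)^k .
$$
The three terms of $\Xi$ add up to at most $(1+2e)(\kappa/2)^3v\nu\le\kappa^3v\nu$. ∎

Data thinned with probability $p$ have mean $s_t$ and variance $(|s_t|^2+1)/p-|s_t|^2\le2/p$. Lemma 5 thus applies to them with $v=2/p$.

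### One Newton step

**Lemma 6.** Suppose that $0<r\le1/(6\kappa^2)$, $\Xi\le r^2$ and $|\delta|_K\le r$. Let $D_1$ and the symmetric form $D_2$ be within $r^2$ of $\nabla f(\delta)$ and $\nabla^2f(\delta)$ in the norm $|\cdot|_K$. Then $D_2$ is invertible, and $\delta^+=\delta-D_2^{-1}D_1$ satisfies $|\delta^+|_K\le3\kappa^2r^2$.

*Proof.* By (1),
$$
|D_2+2g_K|_K\le\sqrt2\,r+2r^2\le1/\kappa^2 .
$$
Lemma 4(b) then gives $-D_2[\xi,\xi]\ge|\xi|_K^2/\kappa^2$ for all $\xi$.

Now $D_2\delta^+=D_2\delta-D_1$. Expand $\nabla G(0)$ and $\nabla Z(0)$ about $\delta$. The contribution of $G$ has norm at most $r^2/\sqrt2$. That of $Z$ has norm at most $|\nabla Z(0)|_K+\tfrac12r^2\sup|\nabla^3Z|_K\le r^2$. The errors in $D_1$ and $D_2$ contribute at most $r^2(1+r)$.

The total is at most $3r^2$, so $|\delta^+|_K^2/\kappa^2\le3r^2|\delta^+|_K$. ∎

### Proof of Theorem 1

For later use, allow errors of size at most $\nu(K_j)$ in the values of $f$ in step 1 and in its derivatives in step 2. Every event below is defined without reference to $\lambda_c$, which gives the uniformity over candidates.

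**Start.** Here $K_0/K_1=512Q$. Consider the fixed set of lattice points $\lambda$ with $|\lambda-\lambda_s|_{K_0}\le3$. It contains $\Gamma\cap B$ for every candidate. By Lemma 4(a), its size is at most
$$
M=(1+1536\,Qd/\beta)^d .
$$

At a fixed point, $\mathcal F_K-\operatorname{rank}P_K-SG$ is the sum of two terms. One is half a centred $\chi^2$ variable with at most $4K$ degrees of freedom. The other is a centred Gaussian of variance at most $2S$. We use the inequality
$$
\Pr\bigl(|\chi_D^2-D|>2\sqrt{D\gamma}+2\gamma\bigr)\le2e^{-\gamma}
$$
of Laurent and Massart (2000, Lemma 1). For $\gamma\ge1$, it shows that the sum has modulus at most
$$
2\sqrt{K\gamma}+\gamma+2\sqrt{S\gamma}\le2\gamma S\nu(K),
$$
except with probability $4e^{-\gamma}$.

Take $\gamma=\ln(12M/\alpha)$. This grows only logarithmically in $Q$, so (2) gives $2\gamma\nu(K_1)\le\beta^2/8$ for large $Q$. With probability at least $1-\alpha/3$, all computed values of $f$ are then within $3\beta^2/16$ of $G$ plus a common constant.

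Some lattice point is within $\beta$ of $\lambda_s$ in $|\cdot|_{K_1}$. It lies in $B$ and has mismatch at most $\beta^2/4$. The winner therefore has mismatch at most $5\beta^2/8<r_1^2/\kappa^2$. By Lemma 4(c), its offset $\delta_1$ from $\lambda_s$ satisfies $|\delta_1|_{K_1}\le r_1$.

**Ladder.** Let $\Xi_j$ be the variable of Lemma 5 at stage $j<J$, where $v=2w_j^{1/8}$. By (2), $\nu(K_j)\le c_zQ^{-1/4}w_j^{-9/4}$. Chebyshev's inequality gives
$$
\Pr(\Xi_j>r_j^2)\le\Bigl(\frac{\kappa^3v\,\nu(K_j)}{r_j^2}\Bigr)^2\le(72\kappa^7c_z)^2\,Q^{-1/2}\,w_j^{-1/4}.
$$
The series $\sum_jw_j^{-1/4}$ converges. Fix $Q$ large enough for the start and for these bounds to sum to at most $\alpha/3$. This also ensures $\nu(K_j)\le r_j^2$.

Suppose that $\Xi_j\le r_j^2$ for all $j<J$. We have $K_j/K_{j+1}\le2(w_{j+1}/w_j)^9=2w_j^{9/10}$. If $|\delta_j|_{K_j}\le r_j$, then Lemmas 6 and 4(a) give
$$
|\delta_{j+1}|_{K_{j+1}}\le2w_j^{9/10}\cdot3\kappa^2r_j^2=\frac1{6\kappa^2w_j^{11/10}}=r_{j+1}.
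$$
Put $r=K_0^{-1/10}$. By induction, for large $K_0$,
$$
|\delta_J|_1\le r_J\le(2Q/K_0)^{1/9}\le r. \tag{3}
$$

**Cost.** For $j<J$ we have $w_j^9\le K_0$. Hence $J-1\le\log_{11/10}\ln K_0\le11\ln\ln K_0$. The total number of evaluations is at most $M+(J-1)+5$.

The $2\times2$ matrices $\sum h_th_t^{\mathsf T}$ of all segments at all levels, and their pseudo-inverses, cost $O(N)$ once. After that, an evaluation costs $O(d^2)$ per kept sample, because empty segments can be skipped. The kept indices can be drawn using geometric waiting times. Since $\sum_jp_j<\infty$, the ladder costs $O(N)$ in expectation. Steps 1 and 3 make boundedly many passes over the data.

**Global maximum.** From now on $K=1$ and the data are not thinned. Define
$$
W=\sup_{|\delta|_{K_0}\le3}\|P_1(ne^{-i\psi\cdot\delta})\| .
$$
Subtracting $\psi_1$ from all $\psi_t$ does not change $W$. Each of the at most four real components of the projection is then a Gaussian process whose increments have standard deviation at most $\min(2,|\delta-\delta'|_1)$. By Lemma 4(a), the index set has $\epsilon$-covering numbers at most $(1+6K_0/\epsilon)^d$ in $|\cdot|_1$. Dudley's entropy bound (Vershynin 2018, Theorem 8.1.3) gives
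$$
\mathbb EW=O(\sqrt{\ln K_0}). \tag{4}
$$

Put $a=r^2/(8\kappa^2)$. Then $a\sqrt S$ is at least a constant times $K_0^{1/20}$. Lemma 5 and (2) give $\Pr(\Xi>r^2)=O(K_0^{-1/10})$. So, for large $K_0$, both $W\le a\sqrt S$ and $\Xi\le r^2$ hold with probability at least $1-\alpha/3$. Assume that they do.

At the signal, $\sqrt f\ge1-a$. If $\lambda\in B$ and $|\lambda-\lambda_s|_1>r$, then Lemma 4(c) gives $\sqrt f\le\sqrt{1-8a}+a\le1-3a$. For such $\lambda$,
$$
\mathcal F_1(\lambda)\le\mathcal F_1(\lambda_s)-2aS. \tag{5}
$$

The ball $|\delta|_1\le5r$ lies inside $B$. On it, (1) gives $|\nabla^2f+2g_1|_1\le8r$ and $|\nabla^3f|_1\le2$. Therefore, as quadratic forms,
$$
(1-4\kappa^2r)\,2g_1\le-\nabla^2f\le(1+4\kappa^2r)\,2g_1 . \tag{6}
$$
For large $K_0$ it follows that $-\nabla^2f[\xi,\xi]\ge|\xi|_1^2/\kappa^2$ and $|\nabla^2f|_1\le1$. By (5) and strict concavity, the maximizer $\hat\lambda$ is unique, is within $r$ of $\lambda_s$, and is a stationary point.

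Let $e_k$ be the distance to $\hat\lambda$ in $|\cdot|_1$ after $k$ finishing steps. By (3), $e_0\le2r$. Taylor's theorem gives $e_{k+1}\le\kappa^2e_k^2$, so the iterates stay in the ball and
$$
e_4\le(2\kappa^2r)^{16}\le K_0^{-3/2}.
$$
The loss in $\mathcal F_1$ is at most $Se_4^2/2\le1/K_0$. This proves (a).

**Posterior.** Let $E=\{\lambda:|\lambda-\lambda^\circ|_1\le3r\}$. It contains the ball of radius $r$ about $\lambda_s$ and lies in the ball of radius $5r$.

Let $V$ be the volume of the unit ball of $|\cdot|_1$. Then $B$ has volume at most $(2K_0)^dV$. Within distance $S^{-1/2}$ of $\hat\lambda$, we have $\mathcal F_1\ge\mathcal F_1(\hat\lambda)-1/2$. By (5), the posterior mass outside $E$ is at most
$$
e^{1/2}(2K_0\sqrt S)^d\,e^{-2aS}\le\exp(-K_0^{1/4}), \tag{7}
$$
because $aS$ is at least a constant times $K_0^{3/10}$, and $\sqrt S\le K_0$.

Put $y^2=H[\lambda-\lambda^\circ,\lambda-\lambda^\circ]$ and $\varepsilon=9\kappa^2r$. By (6), the form $-\nabla^2\mathcal F_1$ lies between $(1-\varepsilon)H$ and $(1+\varepsilon)H$ on $E$. The linear Taylor term at $\lambda^\circ$ has modulus at most $Se_4|\lambda-\lambda^\circ|_1\le\kappa\sqrt S\,e_4\,y\le\varepsilon y$. Thus, on $E$,
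$$
\bigl|\mathcal F_1(\lambda)-\mathcal F_1(\lambda^\circ)+y^2/2\bigr|\le\varepsilon(1+y^2). \tag{8}
$$

Outside $E$ we have $y\ge3r\sqrt S/\kappa$, which grows at least like $K_0^{3/20}$. The Gaussian mass there is therefore $O(\varepsilon)$. Integrating (8) and using (7),
$$
\int_{\mathbb R^d}\Bigl|\mathbf 1_B\,e^{\mathcal F_1-\mathcal F_1(\lambda^\circ)}-e^{-y^2/2}\Bigr|\,d\lambda=O(\varepsilon)\int_{\mathbb R^d}e^{-y^2/2}\,d\lambda .
$$
This proves (b).

For (c), propose from the Gaussian with mean $\lambda^\circ$ and inverse covariance $(1-2\varepsilon)H$. Accept with probability
$$
\mathbf 1_E\exp\bigl[\mathcal F_1(\lambda)-\mathcal F_1(\lambda^\circ)-\varepsilon+(\tfrac12-\varepsilon)y^2\bigr].
$$
By (8), this is at most one, and the acceptance rate is $1-O(\varepsilon)$. Accepted points follow the posterior conditioned on $E$, and (7) bounds the error. ∎

### Proof of Theorem 2

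**(a)** In the Auerbach basis for $K$, the statistic and its first and second partial derivatives are Hermitian forms of Frobenius norm at most $\sqrt{2K}$. After division by $S$, each answer has error at most $\eta\nu(K)$. The gradient and Hessian then have errors at most $d^2\eta\nu(K)\le\nu(K)$ in $|\cdot|_K$. Such errors were allowed in deriving (3). Each stage uses $d(d+3)/2$ queries.

**The single tone.** For segments of length $\ell=N/K\ge2$, we have $|\delta|_K=\ell|\delta|$. With constant response, $\mu_K$ is the average of $1-\cos((t-t')\delta)$ over pairs in a segment. Since $1-\cos\theta\ge2\theta^2/\pi^2$ for $|\theta|\le\pi$,
$$
\mu_K\ge\frac{(\ell^2-1)\delta^2}{3\pi^2}\ge\frac{|\delta|_K^2}{4\pi^2}\qquad\text{when }|\delta|_K\le3.
$$
So (C) holds with $\kappa=2\pi$. Any fixed output locks the phase with probability at most $1/K_0$.

For each lower bound we fix an admissible rule for the answers. It then suffices to treat deterministic methods, by averaging over their random choices.

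**(b)** Normalize $\|U\|_F=1$, and write $\sigma_t=s_te^{it\lambda_s}$. For a fixed $U$,
$$
\mathbb E(x^\dagger Ux-\operatorname{tr}U)^2=\mathbb E(\sigma^\dagger U\sigma)^2+2\,\mathbb E\|U\sigma\|^2+1 .
$$
The mean of a non-negative function of $\lambda_s$ is at most $\pi N/K_0$ times its average over $[-\pi,\pi]$. By Parseval's identity and Cauchy–Schwarz, the average of $(\sigma^\dagger U\sigma)^2$ is
$$
\frac{S^2}{N^2}\sum_l\Bigl|\sum_tU_{t,t+l}\Bigr|^2\le\frac{S^2}N .
$$
The average of $\|U\sigma\|^2$ is $S/N$. Hence, with $\Lambda=1+\pi z$,
$$
\mathbb E(x^\dagger Ux-\operatorname{tr}U)^2\le2\pi z^2+2\pi z+1\le\Lambda^2 . \tag{9}
$$

Answer each query by rounding $x^\dagger Ux-\operatorname{tr}U$ to the nearest multiple of $\eta$ and adding back the trace. We now build lists of answer sequences that do not depend on the data. List $i$ has at most $\mathcal N_i$ sequences of length $i$, starting from the empty sequence and $\mathcal N_0=1$.

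Put $R_i=\Lambda(2^{i+3}\mathcal N_i)^{1/2}$. Each sequence in list $i$ determines a fixed next query. Extend the sequence by every answer compatible with $|x^\dagger Ux-\operatorname{tr}U|\le R_i$. There are at most $2R_i/\eta+2\le4R_i/\eta$ such answers, so we may take
$$
\mathcal N_{i+1}=(4\Lambda/\eta)\,2^{(i+3)/2}\,\mathcal N_i^{3/2}.
$$
Solving this recursion gives
$$
\ln\mathcal N_m\le(3/2)^m\sum_{i\ge0}(2/3)^{i+1}\Bigl[\ln\frac{4\Lambda}\eta+\frac{i+3}2\ln2\Bigr]=(3/2)^m\ln\frac{512\Lambda^2}{\eta^2}.
$$

By (9) and a union bound, the probability that any query arising from list $i$ exceeds its bound $R_i$ is at most $2^{-i-3}$. So the actual answer sequence belongs to list $m$ with probability at least $3/4$. Each listed sequence determines one output. The probability of locking the phase is therefore at most $1/4+\mathcal N_m/K_0$. This forces $\mathcal N_m\ge K_0/4$, which is the claim.

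**(c)** By the argument for (4), the noise amplitude $\|P_1(ne^{-i\psi\lambda})\|$ is at most $W_0$ throughout $B$ with probability at least $3/4$. Here $W_0$ is an absolute constant times $\sqrt{\ln K_0}$. Answer each query with the noise-only value of $\mathcal F_1$ whenever that is admissible, and with the exact value otherwise.

The signal amplitude at offset $\delta$ is at most $\pi\sqrt S/(N|\delta|)$. If this is at most $\eta/(2W_0+1)$, then the signal changes $\mathcal F_1$ by at most $\eta$.

The run on noise alone has $m$ query points and an output that are all independent of $\lambda_s$. The actual run coincides with it unless $\lambda_s$ is within $\pi\sqrt S(2W_0+1)/(\eta N)$ of one of those query points. The success probability is thus at most
$$
\frac14+\frac1{K_0}+\frac{m\pi\sqrt S\,(2W_0+1)}{\eta K_0}.
$$
Substituting $S=z\sqrt{2K_0}$ gives the claim. ∎

### Proof of Proposition 3

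**(a)** Let $v$ be an exponential polynomial of order at most $k$, of the stated form. We claim that, for $\ell\ge4k$ and integers $0\le t\le\ell$,
$$
|v(t)|^2\le\frac{C_k}\ell\sum_{t'=0}^{\ell-1}|v(t')|^2,\qquad C_k=4^{k+1}k^2. \tag{10}
$$
For any integer step $l\neq0$, the sequence $v(t+il)$, $i=0,1,\dots$, satisfies a recurrence of order $k$ whose characteristic roots have modulus one. Therefore $|v(t)|\le\sum_{i=1}^k\binom ki|v(t+il)|$, and
$$
|v(t)|^2\le4^k\sum_{i=1}^k|v(t+il)|^2 .
$$
Step towards the farther end of the interval, and average over the $\lfloor(\ell-1)/(2k)\rfloor\ge\ell/(4k)$ smallest step lengths. This proves (10). For $\ell<4k$, inequality (10) is trivial when $t<\ell$.

Let $u=\psi\cdot\delta$ and $\ell=N/K$. The difference $u(j\ell+t)-u(j\ell+t')$ is an exponential polynomial of order at most $k$ in each of $t$, $t'$ and $j$. Applying (10) in each variable bounds $|\delta|_K^2$ by $C_k^3$ times the mean square of this difference.

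For $|\delta|_K\le3$, the mismatch is the mean of one minus the cosine of the difference. It is therefore at least $2/\pi^2$ times that mean square. So $\kappa_0^2=\pi^2C_k^3/2$ works in (C).

**(b)** Take $k=d+1$ in (a), and suppose that a segment of length $\ell$ has at least $\ell_0\ge8d^2\kappa_0$ periods. Let $R$ be the range of $u$ on the continuous segment. Markov's inequality for polynomials gives $|u'|\le d^2R/\ell$. Hence $R\le|\delta|_K+d^2R/\ell$, and so $R\le2|\delta|_K$.

Freeze $u$ at the start of each period, and call the result $\bar u$. Then $|u-\bar u|\le2d^2|\delta|_K/\ell_0$. Every period has the same matrix $\sum h_th_t^{\mathsf T}$, so on each segment $P_K(se^{-i\bar u})$ equals $s$ times the mean of $e^{-i\bar u}$. The mismatch of $\bar u$ thus equals its mismatch for constant response.

In both models, $\sqrt{\mu_K}$ is 1-Lipschitz in the supremum norm of the phase. Their values of $\sqrt{\mu_K}$ at $u$ therefore differ by at most $4d^2|\delta|_K/\ell_0\le|\delta|_K/(2\kappa_0)$. Hence (C) holds with $\kappa=2\kappa_0$. ∎

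## Limitations

The values of $Q$ and $K_*$ produced by the proof are far beyond the segment numbers of present searches. The theorems settle the growth rate of the cost, but they do not establish a speed-up for any existing data set.

Phases that are nonlinear in the parameters, such as those with an uncertain orbital period, are not covered. When Doppler coefficients are freed to make the phase linear, the posterior in Theorem 1 refers to that enlarged parameter space. Glitching and transient signals, and instrumental lines, are also not treated. The lower bounds concern quadratic queries of finite precision, and not arbitrary access to the data.

## Acknowledgements

The coherence-time ladder and the posterior studied here are those of Ashton and Prix (2018). The idea of accelerating through a growing signal-to-noise ratio is due to Indyk, Price, and Woodruff (2011). Inequality (10) is a crude form of known bounds for exponential sums, and its proof follows the recurrence argument of Chen et al. (2016).
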